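\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\form}[1]{\langle #1\rangle}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Spr}{\mathrm{Spec}_r\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Witt groups of real varieties\\ of dimension at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Knebusch \cite{Kn} determined the Witt group of a smooth projective real curve,
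and Monnier \cite{Mo2} that of every smooth connected curve $X$ over a real
closed field $R$. The answer depends only on the number $s$ of components of
$X(R)$, on $H^1_{et}(X,\ZZ/2)$ and on the level of the function field. Smooth
projective surfaces were treated by Sujatha \cite{Suj}, and Lerbet \cite{Ler} has
recently studied smooth real curves and surfaces with coefficients in a line
bundle. Singular real curves were considered by Dietel \cite{Di}. Over $\RR$,
Karoubi, Schlichting and Weibel \cite{KSW} identify their Witt group with a
topological one, and Karoubi and Weibel \cite{KW} pursue this comparison for
smooth surfaces. For smooth real threefolds there is Parimala's criterion for
finite generation \cite{Pa2}, but the surjectivity of the Clifford invariant is
left open in \cite[\S1]{KW}.

In this paper we calculate $W(X)$ for every connected quasi-projective scheme $X$
of dimension at most three over a real closed field. It may be singular,
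reducible, non-reduced and non-complete. From \'etale cohomology and second Chern
classes we define a graded $\ZZ/2$-vector space $M=M_0\oplus\dots\oplus M_3$ on
which $\omega=(-1)$ acts, and we prove (Theorem \ref{main}) that
$$W(X)\simeq\ZZ^s\oplus\bigoplus_{j=1}^4(\ZZ/2^j)^{r_{j-1}-2r_j+r_{j+1}},
\qquad r_j=\dim\omega^jM .$$
The main step is to find the images of the classical invariants (Theorem
\ref{graded}). For instance, a class $\alpha\in H^2_{et}(X,\ZZ/2)$ represents the
Clifford invariant of a form if and only if
$$\alpha^2+\omega\,\Sq^1\alpha+\omega^2\alpha$$
is the second Chern class of a virtual bundle with trivial determinant. For
surfaces, the result only involves $H^1_{et}(X,\ZZ/2)$ and the Brauer group, and
it extends Sujatha's to arbitrary singularities (Theorem \ref{surfaces}). For
curves it is a closed formula which contains Monnier's (Theorem \ref{curves}).
Twisted and shifted Witt groups are not considered here.

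Like Sujatha and Monnier, we filter $W(X)$ and follow multiplication by $2$
through the filtration. When $X$ is singular, $W(X)$ need not embed in the Witt
group of a function field, so we replace residues by Nisnevich descent for
hermitian $K$-theory \cite{Sc}. Two further ideas come from the smooth case. The
link between the Arason invariant and the second Chern class is due to Esnault,
Kahn, Levine and Viehweg \cite{EKLV}, and Steenrod squares occur as differentials
in the study of Witt groups in the work of Totaro \cite{To2}.

The last part contains examples. One of them is a smooth projective threefold
over $\RR$ whose Clifford invariant is not surjective, which answers the question
in \cite{KW}. We also observe that the main theorem fails in dimension four.

\section{Preliminaries}

Let $R$ be a real closed field and $C=R(\sqrt{-1})$. A \emph{variety} is a
separated scheme of finite type over $R$ with an ample family of line bundles.
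This includes all quasi-projective schemes, and all separated schemes of finite
type which are smooth or of dimension one.

\subsection{Witt group and \'etale cohomology}

Let $GW(X)$ be the Grothendieck--Witt group of a variety $X$. We have the
hyperbolic map $h:K_0(X)\to GW(X)$, with cokernel $W(X)$, and the forgetful map
$f:GW(X)\to K_0(X)$. Let $s$ be the number of semi-algebraically connected
components of $X(R)$, and let $W_t(X)$ be the kernel of the total signature
$\Lambda:W(X)\to\ZZ^s$.

We write $H^n(X)=H^n_{et}(X,\ZZ/2)$ and $\omega=(-1)\in H^1(R)$. The $2$-torsion
subgroup of $H^2_{et}(X,\GG_m)$ is $\Br_2(X)=H^2(X)/c_1(\Pic X)$. A class
$x\in H^1(X)$ corresponds to a form $\form{x}$ on a line bundle $L_x$. The total
Stiefel--Whitney class $w=\sum w_i$ takes sums in $GW(X)$ to products. It
satisfies $w(\form{x})=1+x$ and \cite{EKV}
\begin{equation}\label{whyp}
w(hV)=\sum_i c_i(V)(1+\omega)^{\mathrm{rk}\,V-i}.
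\end{equation}
As $hL_x=\form{x}+\form{x+\omega}$, this gives
\begin{equation}\label{c1}
c_1(L_x)=x^2+\omega x .
\end{equation}
Let $SGW(X)\subseteq GW(X)$ and $SK_0(X)\subseteq K_0(X)$ consist of the classes
of rank zero with $w_1=0$, respectively with trivial determinant. The class $w_2$
is additive on the first group and $c_2$ on the second.

Let $\cH^n$, $\bW$ and $\bI^n$ be the Nisnevich sheaves associated with $H^n$,
with $W$ and with the powers of the fundamental ideal. At a henselian local ring
with residue field $k$, their stalks are $H^n(k)$, $W(k)$ and $I^n(k)$. By the
Milnor conjecture \cite{OVV}, sending $\prod(1-\form{a_i})$ to $\prod(a_i)$
defines an isomorphism $\bI^n/\bI^{n+1}\simeq\cH^n$. We only need this for
$n\leq3$, where it is due to Merkurjev, Merkurjev--Suslin and Rost.

We put $I^0(X)=W(X)$ and $I^{n+1}(X)=\ker e_n$, where
\begin{align*}
e_0&:I^0(X)\to H^0(X), & e_1&:I^1(X)\to H^1(X),\\
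e_2&:I^2(X)\to\Br_2(X), & e_3&:I^3(X)\to H^0(X,\cH^3)
\end{align*}
are defined as follows. The map $e_0$ is the rank modulo $2$. A class in $I^1(X)$
has a representative $\xi\in GW(X)$ of rank zero, unique up to $hV$ with $V$ of
rank zero. The discriminant $e_1$ is $w_1(\xi)$, and the Clifford invariant $e_2$
is the image of $w_2(\xi)$. They are well defined by \eqref{whyp}. Finally a class
in $I^3(X)$ gives a section of $\bI^3$, whose image in $\cH^3$ is the Arason
invariant $e_3$. If $X$ is smooth and connected, the four targets embed in the
cohomology of $R(X)$. Then $I^n(X)$ is the inverse image of $I^n(R(X))$, as in
\cite{Mo2}.

The next lemma uses Totaro's approximations of classifying spaces \cite{To1}.

\begin{lem}\label{char}
On the category of varieties, the only non-zero natural homomorphism
$SGW\to H^2$ is $w_2$, and the only non-zero natural homomorphism $SK_0\to H^4$
is $c_2$.
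\end{lem}

\begin{proof}
Every variety is the base of a torsor under a vector bundle whose total space is
affine \cite[Prop.~4.4]{We}. The two have the same cohomology, so we only need to
consider affine varieties. There an element of $SGW$ (resp.\ $SK_0$) is the
difference between a $\Gamma$-bundle and the trivial one, where $\Gamma$ is the
split group $SO_m$ (resp.\ $SL_m$) and $m$ is large and even. Vector bundles are
direct summands of free ones, so this $\Gamma$-bundle is induced from
$B=U/\Gamma$, where $U$ is the variety of injective linear maps $R^m\to R^l$ and
$l\gg m$. The same $B$ can be used for any two elements.

Let $n=2$ (resp.\ $4$). We have $H^q(B_C)=0$ for $0<q<n$, and $H^n(B_C)=\ZZ/2$ is
generated by $w_2$ (resp.\ $c_2$). By the Hochschild--Serre spectral sequence,
the class $w_2$ (resp.\ $c_2$) of the universal element is the only non-zero class
of $H^n(B)$ which vanishes at the image of a point of $U(R)$. The lemma follows.
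\end{proof}

\subsection{Nisnevich sheaves and signatures}

From now on we use Nisnevich sheaves of spectra on the category of varieties. For
such a sheaf $E$ we put $E_q(X)=\pi_q(E(X))$. We write $\pi_qE$ for the homotopy
sheaves, $\tau_{\geq n}E$ and $\tau_{[m,n]}E$ for the truncations, $E[1]$ for the
suspension, $E/2$ for the cofibre of $2$, and $[E,E']$ for the group of homotopy
classes of maps. We call $E$ $n$-connective if $\pi_qE=0$ for $q<n$, and
connective if this holds with $n=0$. The map $(\tau_{\geq n}E)_q(X)\to E_q(X)$ is
bijective for $q\geq n$ and injective for $q=n-1$. Since the Nisnevich
cohomological dimension of $X$ is at most $\dim X$, the descent spectral sequence
gives
\begin{equation}\label{van}
E_{-1}(X)=0\quad\text{if $E$ is $d$-connective and }\dim X\leq d .
\end{equation}

The letter $A$ always denotes the henselization or the strict henselization of a
local ring of a variety, and $k$ its residue field. The group $E_q(A)$, defined
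as a colimit, is a stalk of $\pi_qE$.

Let $\bH=R\Gamma_{et}(-,\ZZ/2)$, so that $(\bH[n])_q(X)=H^{n-q}(X)$. We put
$B^n=\tau_{\geq0}(\bH[n])$.

\begin{lem}\label{maps}
Let $E$ be connective. Assume that $(E/2)_q(A)=0$ for $q<n$ and every strictly
henselian $A$. Then $[E,\bH[m]]=0$ for $m<n$, and $[E,\bH[n]]$ is the group of
homomorphisms from the \'etale sheaf associated with $\pi_n(E/2)$ to $\ZZ/2$. The
same holds for sheaves on smooth varieties.
\end{lem}

\begin{proof}
By adjunction, $[E,\bH[m]]$ is the group of maps from $E\wedge H\ZZ/2$ to
$\ZZ/2[m]$ in the derived category of \'etale sheaves of $\ZZ/2$-modules. By the
Hurewicz theorem, $E\wedge H\ZZ/2=(E/2)\wedge H\ZZ$ and $E/2$ have the same
\'etale homotopy sheaves in degrees $\leq n$.
\end{proof}

Let $\cZ$ be the sheaf of continuous $\ZZ$-valued functions on the real spectrum.
Thus $\cZ(X)=\ZZ^s$, and the signature is a map $\bW\to\cZ$. The stalk of $\cZ$
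at $A$ is $Cont(\Spr k,\ZZ)$. Indeed, if $\mathfrak m$ is the maximal ideal, then
$1+\mathfrak m$ consists of squares, so $\mathfrak m$ is convex for every point
of $\Spr A$. Hence $\Spr k$ is the space of closed points of $\Spr A$, onto which
$\Spr A$ retracts by specialization.

If $k$ has transcendence degree $\leq d$ over $R$, the signature is an isomorphism
$I^{d+1}(k)\simeq Cont(\Spr k,2^{d+1}\ZZ)$ (see \cite{AK}, \cite{Ja}). On the
small Nisnevich site of a variety of dimension $\leq d$ we therefore have
\begin{equation}\label{sign}
\bI^{d+1}\simeq2^{d+1}\cZ .
\end{equation}
The following lemma adapts the comparison with signatures which is used in the
smooth case \cite{Mo1}, \cite{Ja}.

\begin{lem}\label{lift}
Let $d\geq1$, and let $N\to E\to E'$ be a fibre sequence of connective sheaves
with $\pi_0E\subseteq\bW$. Assume that $\pi_0N$ maps isomorphically onto
$\bI^{d+1}$ and that $\pi_qN=0$ for $0<q<d$. If $\dim X\leq d$, then
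$E_0(X)\to E'_0(X)$ and $\Lambda:N_0(X)\to2^{d+1}\ZZ^s$ are surjective.
\end{lem}

\begin{proof}
The signature maps the given sequence to $2^{d+1}\cZ\to\cZ\to\cZ/2^{d+1}$. Since
$\tau_{\geq1}N$ is $d$-connective, \eqref{van} and \eqref{sign} show that
$N_0(X)\to H^0(X,2^{d+1}\cZ)$ is surjective and that
$N_{-1}(X)\to H^1(X,2^{d+1}\cZ)$ is injective. A section of $\cZ/2^{d+1}$ is
determined by a continuous function from the real spectrum to $\ZZ/2^{d+1}$, and
such a function lifts to $\ZZ$. So the boundary map
$H^0(X,\cZ/2^{d+1})\to H^1(X,2^{d+1}\cZ)$ is zero. Hence so is
$E'_0(X)\to N_{-1}(X)$.
\end{proof}

\subsection{Hermitian $K$-theory of local rings}

Let $K$ be non-connective $K$-theory. Let $GW$, $KSp$ and $U$ be the
Karoubi--Grothendieck--Witt spectra for the duality shifted by $0$, $2$ and $3$.
These are Nisnevich sheaves, $GW_0(X)=GW(X)$, and there are fibre sequences
\begin{equation}\label{bott}
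KSp\xrightarrow{f}K\xrightarrow{h}U,\qquad U\xrightarrow{f}K\xrightarrow{h}GW
\end{equation}
(see \cite{TT} and \cite[Th.~8.11, 8.14, 9.7]{Sc}). Let $\psi$ be the involution
of $K$ given by duality. It is multiplicative and sends a unit $a\in K_1$ to
$a^{-1}$. The composite $fh$ is $1+\psi$ through $GW$, and $1-\psi$ through $U$.
We put $SK=\tau_{\geq2}K$, which agrees with the notation $SK_0(X)$.

We shall use the following known results.
\begin{description}
\item[(K1)] The map $(K/2)_q(A)\to(K/2)_q(k)$ is bijective for $q\geq1$
\cite{Ga}. If $k$ is algebraically closed, these groups come from $C$; they are
$\ZZ/2$ for even $q$ and $0$ for odd $q$ \cite{Su1}. So for strictly henselian
$A$, the group $K_2(A)$ is uniquely $2$-divisible and $K_3(A)$ is $2$-divisible.
\item[(K2)] The group $K_2(A)$ is generated by symbols, and these come from
$H_2(SL_2(A))$ \cite{vdK}. Hence $KSp_2(A)\to K_2(A)$ is surjective. For a field
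$k$ its kernel is $I^3(k)$ \cite[\S6]{Su2}.
\item[(K3)] On smooth varieties, the motivic filtration \cite{Lev} gives a map
$SK\to\ZZ(2)[4]$. On a field $k$ its fibre is $3$-connective, with
$\pi_3=K_3^M(k)$. The map $H^i(k,\ZZ/2(2))\to H^i(k)$ is bijective for $i\leq2$
\cite{Vo}.
\end{description}
Calculations like the next one go back to Karoubi; compare \cite[\S2]{FRS}.

\begin{lem}\label{local}
\begin{description}
\item[(i)] The map $h:K_3(A)\to GW_3(A)$ is surjective, and there are natural
exact sequences
\begin{gather*}
0\to A^*/A^{*2}\xrightarrow{h}GW_1(A)\xrightarrow{\det}\{\pm1\}\to0,\\
0\to K_2(A)\xrightarrow{h}GW_2(A)\to\{\pm1\}\to0 .
\end{gather*}
\item[(ii)] If $A$ is strictly henselian, $h$ is injective on $(K/2)_2(A)$.
\item[(iii)] If $k$ is algebraically closed, $f:(GW/2)_4(k)\to(K/2)_4(k)$ is zero.
\end{description}
\end{lem}

\begin{proof}
As $A$ is local, $KSp_1(A)=0$ and $KSp_0(A)$ is the subgroup $2\ZZ$ of $K_0(A)$.
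The cokernel of $K_0(A)\to U_0(A)$ is the shifted Witt group $W^3(A)$, which
vanishes \cite[Th.~5.6]{Ba}. The first sequence \eqref{bott} and (K2) now give
$$U_0(A)=\ZZ/2,\qquad U_1(A)=A^*,\qquad U_2(A)=0 .$$
The map $U_1(A)\to K_1(A)$ is $1-\psi$, that is $a\mapsto a^2$. The second
sequence \eqref{bott} then gives (i), because $\det$ is surjective and trivial on
$h(A^*)$.

In (ii), the map $(U/2)_2(A)\to(K/2)_2(A)$ is the squaring map of $\{\pm1\}$. It
is zero, so $h$ is injective.

In (iii), $KSp_2(k)\to K_2(k)$ is injective, so $U_3(k)$ is a quotient of
$K_3(k)$. Thus $(U/2)_3(k)=0$ and $h:(K/2)_4(k)\to(GW/2)_4(k)$ is surjective.
Finally $fh=1+\psi$ vanishes on a group of order $2$.
\end{proof}

\section{Forms and characteristic classes}

\subsection{Discriminant and Clifford invariant}

Let $G$ be the fibre of the rank $\tau_{\geq0}GW\to\ZZ$. Then $G_0(X)$ is the
rank zero part of $GW(X)$, and $\pi_0G=\bI^1$.

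\begin{prop}\label{tower}
There are fibre sequences of connective sheaves
$$S\to G\to B^1,\qquad F\to S\xrightarrow{v}B^2$$
with the following properties.
\begin{description}
\item[(i)] We have $S_0(X)=SGW(X)$, and $v$ induces $w_2$ on this group. Hence
the images of $S_0(X)$ and $F_0(X)$ in $W(X)$ are $I^2(X)$ and $I^3(X)$.
\item[(ii)] We have $\pi_0S=\bI^2$, and $h$ lifts to a map $\tau_{\geq1}K\to S$
which is surjective on $\pi_1$. The map $v$ is surjective on all homotopy sheaves.
\item[(iii)] We have $\pi_0F=\bI^3$ and $\pi_1F=0$, and $h$ lifts to a map
$SK\to F$ which is bijective on $\pi_2$ and surjective on $\pi_3$.
\end{description}
\end{prop}

\begin{proof}
By Lemmas \ref{maps} and \ref{local} there is a map $G\to B^1$ inducing $\det$ on
$\pi_1$. Let $q_0$ be a split form. Composing with $q\mapsto q-q_0$, we get a
pointed map of \'etale stacks $BO(q_0)\to B\mu_2$ which is $\det$ on
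automorphisms. So it sends $q$ to $w_1(q-q_0)$. After reduction to affine
varieties as in Lemma \ref{char}, we see that $G_0(X)\to H^1(X)$ is $w_1$.

Let $S$ be the fibre. As $\det:G_1(X)\to H^0(X)$ is surjective, $S_0(X)=SGW(X)$.
Moreover $S$ is connective, with
$$S_0(A)=I^2(k),\qquad S_1(A)=A^*/A^{*2},\qquad S_q(A)=GW_q(A)\quad(q\geq2).$$
Lemma \ref{maps} applies with $n=2$ to both $\tau_{\geq1}K$ and $S$. It shows that
$h$ lifts to $\tau_{\geq1}K\to S$. It also gives a map $v:S\to B^2$ inducing the
surjection $GW_2(A)\to\{\pm1\}$ on $\pi_2$.

By the same lemma there is only one non-zero map $\tau_{\geq1}K\to B^2$, the
Kummer map $\tau_{\geq1}K\to\GG_m[1]\to B^2$. Lemma \ref{local}(ii) shows that
$vh\neq0$, so $vh$ is the Kummer map. Consequently $v$ is bijective on $\pi_1$,
and $vh(L-1)=c_1(L)$ for every line bundle $L$. By Lemma \ref{char}, $v$ induces
$w_2$ on $SGW(X)$. In particular it is surjective on $\pi_0$, with kernel $\bI^3$.

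The Kummer map is zero on $SK$, so $h$ lifts to a map from $SK$ to the fibre $F$
of $v$. The rest of (iii) follows from Lemma \ref{local}(i). For the end of (i),
note that a representative of a class of $I^3(X)$ can be corrected by some
$h(L-1)$ so as to have $w_2=0$.
\end{proof}

\begin{prop}\label{inj}
Let $\dim X\leq3$. The kernel of $F_0(X)\to H^0(X,\bI^3)$ is $h(SK_0(X))$. Hence
a class of $I^3(X)$ which vanishes over every residue field of $X$ is zero. If
$\dim X\leq1$, the same is true for a class of $I^2(X)$.
\end{prop}

\begin{proof}
An element of the kernel comes from $\tau_{\geq1}F$. By Proposition
\ref{tower}(iii), the fibre of $h:SK\to\tau_{\geq1}F$ is $3$-connective, and we
apply \eqref{van}. If $\dim X\leq1$ we use instead
$h:\tau_{\geq1}K\to\tau_{\geq1}S$, whose fibre is $1$-connective.
\end{proof}

\subsection{The second Chern class}

By (K1), Lemma \ref{maps} applies to $SK$ with $n=4$, and there is a unique
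non-zero map $c:SK\to\bH[4]$. Let $T$ be its fibre. The map $c$ extends to
$\bar c:SK/2\to\bH[4]$. We obtain a map from the fibre sequence
$SK\xrightarrow{2}SK\to SK/2$ to the fibre sequence $T\to SK\to\bH[4]$, which is
the identity in the middle. Let $\lambda:SK\to T$ be its first component.

\begin{lem}\label{lambda}
On $\pi_2$, the map $c$ is the norm residue map. We have $\pi_0T=\cH^3$ and
$\pi_1T=0$, and $\lambda$ is bijective on $\pi_2$.
\end{lem}

\begin{proof}
On smooth varieties, $c$ equals the composite $SK\to\ZZ(2)[4]\to\bH[4]$, since
both are non-zero. Let $k$ be a residue field of a variety; it is the function
field of a smooth variety. By (K3), $\bar c$ induces the norm residue isomorphism
$K_2(k)/2\simeq H^2(k)$ and an exact sequence
$$K_3^M(k)/2\to(SK/2)_3(k)\to H^1(k)\to0 .$$
Symbols lift from $k$ to $A$. So by (K1), $\bar c$ induces isomorphisms
$K_2(A)/2\simeq H^2(A)$ and
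$$\mathrm{coker}\big(K_3(A)\to(SK/2)_3(A)\big)\simeq
\mathrm{coker}\big(K_3(A)\to H^1(A)\big).$$
The lemma follows from the long exact sequences of the two fibre sequences.
\end{proof}

Let $H^{4,2}(X)=(\tau_{\geq2}(\bH[4]))_0(X)$. This is the fourth Nisnevich
hypercohomology group of the truncation of the complex $\bH$ in cohomological
degrees $\leq2$. There is an exact sequence
\begin{equation}\label{BO}
H^3(X)\to H^0(X,\cH^3)\xrightarrow{\partial}H^{4,2}(X)\xrightarrow{cl}H^4(X).
\end{equation}
If $X$ is smooth, then $H^p(X,\cH^q)=0$ for $p>q$, the group
$H^{4,2}(X)=H^2(X,\cH^2)$ is $CH^2(X)/2$, and $cl$ is the cycle map \cite{BO}.

\begin{defn}
Since $SK$ is $2$-connective, $c$ factors uniquely through
$\tau_{\geq2}(\bH[4])$. We denote by $A^2(X)$ the image of the resulting map
$SK_0(X)\to H^{4,2}(X)$.
\end{defn}

\begin{lem}\label{c2}
If $X$ is smooth of dimension $\leq3$, then $A^2(X)=CH^2(X)/2$. For every variety
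$X$, the map $c:SK_0(X)\to H^4(X)$ is $c_2$.
\end{lem}

\begin{proof}
Let $X$ be smooth of dimension $\leq3$. By \eqref{van}, $SK_0(X)$ surjects onto
$H^2(X,\pi_2K)=CH^2(X)$, and the norm residue map sends this group onto
$CH^2(X)/2$. This proves the first assertion. Taking
$X=\mathbb P^1\times\mathbb P^1$, we see that $c:SK_0\to H^4$ is non-zero, so
Lemma \ref{char} applies.
\end{proof}

\subsection{The Arason invariant}

We consider the stable cohomology operation
$$\Phi=\Sq^2+\omega\,\Sq^1+\omega^2:B^2\to\bH[4].$$
On classes of degree $2$ we have $\Sq^2\alpha=\alpha^2$.

\begin{lem}\label{Phi}
The forgetful map lifts to $f:S\to SK$, and $cf$ is homotopic to $\Phi v$.
\end{lem}

\begin{proof}
The rank vanishes on $S$, so $f$ lifts to $\tau_{\geq1}K$. By Hilbert's Theorem
90, $\GG_m[1]$ is the connective cover of the \'etale sheaf
$R\Gamma_{et}(-,\GG_m)[1]$. As $S_0(A)=S_1(A)=0$ for strictly henselian $A$, we
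get $[S,\GG_m[1]]=0$. Thus $f$ lifts to $SK$.

By Proposition \ref{tower}(iii) and (K1), Lemma \ref{maps} applies to $F$ with
$n=4$. So the restriction of $cf$ to $F$ is determined by the maps
$$(F/2)_4(A)=(GW/2)_4(A)\to(K/2)_4(A)=(K/2)_4(k)$$
for strictly henselian $A$. They factor through $(GW/2)_4(k)$, and vanish by Lemma
\ref{local}(iii). Hence $cf=\Phi'v$ for some $\Phi':B^2\to\bH[4]$.

The \'etale sheaf associated with $B^2$ is the constant sheaf $\ZZ/2[2]$. So
$[B^2,\bH[4]]$ is the part of degree $2$ of the tensor product of
$H^*(R)=\ZZ/2[\omega]$ with the Steenrod algebra. It has basis $\Sq^2$,
$\omega\Sq^1$, $\omega^2$. Take a variety with classes $x,y\in H^1$ such that
$\omega,x,y$ satisfy no relation in degrees $\leq4$, for example the square of
$(\mathbb A^l\setminus0)/\mu_2$ with $l$ large. For
$\xi=(1-\form{x})(1-\form{y})$ we have $w_2(\xi)=xy$. By Lemma \ref{c2} and
\eqref{c1},
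\begin{align*}
\Phi'(xy)=c_2(f\xi)&=(x^2+\omega x)(y^2+\omega y)\\
&=\Sq^2(xy)+\omega\Sq^1(xy)+\omega^2xy .
\end{align*}
The three terms are linearly independent, so $\Phi'=\Phi$.
\end{proof}

Let $Q=SK\times_{\bH[4]}B^2$ be the homotopy fibre product of $c$ and $\Phi$. The
fibre of $Q\to B^2$ is $T$. We fix a homotopy as in Lemma \ref{Phi}. It gives a
map $S\to Q$ over $B^2$, and on fibres a map $\varphi:F\to T$ which lifts $f$.

\begin{prop}\label{key}
The maps $\varphi:F\to T$ and $S\to Q$ are bijective on $\pi_1$ and $\pi_2$. On
$\pi_0$ they are surjective with kernel $\bI^4$, and $\pi_0\varphi:\bI^3\to\cH^3$
is the Arason invariant. In particular, Lemma \ref{lift} applies with $d=3$ to
$F\to\tau_{[0,2]}T$ and to $S\to\tau_{[0,2]}Q$.
\end{prop}

\begin{proof}
Since $v$ is surjective on homotopy sheaves, the long exact sequences of
$F\to S\to B^2$ and $T\to Q\to B^2$ break into short ones. So it suffices to treat
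$\varphi$. We already know that $\pi_1F=\pi_1T=0$.

Let $t_1,\dots,t_n$ be the coordinates of $\GG_m^n$, and let $p_i$ be the
endomorphism which replaces $t_i$ by $1$. The projector $p=\prod(1-p_i^*)$ acts on
the sections over $\GG_m^n$ of any abelian presheaf. Its image in $H^*(\GG_m^n)$
is $H^*(R)\cdot(t_1)\cdots(t_n)$.

\medskip\noindent\emph{The map on $\pi_2$.}
Let $\delta=(\varphi h-\lambda)\{t_1,t_2\}\in T_2(\GG_m^2)$. Its image in
$K_2(\GG_m^2)$ is $(1+\psi-2)\{t_1,t_2\}=0$, so $\delta$ comes from
$H^1(\GG_m^2)$. Now $p$ fixes $\delta$ and kills $H^1(\GG_m^2)$. Hence $\delta=0$.
Symbols generate $K_2(A)$, so $\varphi h=\lambda$ on $\pi_2$. Both $h$ and
$\lambda$ are bijective on $\pi_2$, and therefore so is $\varphi$.

\medskip\noindent\emph{The map on $\pi_0$ is zero or the Arason invariant.}
The element $\prod_{i=1}^3(1-\form{t_i})$ has $w_1=w_2=0$ and is fixed by $p$. So
it has a lift to $F_0(\GG_m^3)$ fixed by $p$. As $SK_0(\GG_m^3)=0$, the image of
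this lift in $T_0(\GG_m^3)$ comes from $H^3(\GG_m^3)$. Applying $p$, we see that
it comes from $\varepsilon(t_1)(t_2)(t_3)$ for some $\varepsilon\in\ZZ/2$. Thus
$\pi_0\varphi$ is $\varepsilon$ times the Arason invariant.

\medskip\noindent\emph{We have $\varepsilon=1$.}
Let $\eta=(1-\form{-1})^3=4(1-\form{-1})\in F_0(R)=I^3(R)$, and let $Y$ be the
projective quadric threefold $x_0^2+\dots+x_4^2=0$. Every residue field of $Y$ has
level $\leq4$, so $\eta$ vanishes there. By Proposition \ref{inj}, $\eta_Y=hV$ in
$F_0(Y)$ for some $V\in SK_0(Y)$. By \eqref{whyp},
$$c_2(V)=w_4(\eta_Y)=\omega^4 .$$
This class is not zero. Indeed, \'etale cohomology is invariant under extension of
real closed fields and $Y$ is defined over $\mathbb Q$, so we may assume $R=\RR$.
Then $H^*(Y)$ is the cohomology of the quotient of $Y(\CC)$ by conjugation
\cite{Co}. This quotient is the Grassmannian of planes in $\RR^5$, and $\omega$ is
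the class $w_1$ of the tautological bundle. The only relation of degree $\leq4$ in
its cohomology is $w_1^4+w_1^2w_2+w_2^2=0$.

Suppose that $\varepsilon=0$. Then $\varphi(\eta)=0$ in $T_0(R)$, so
$\varphi h(V)=0$ in $T_0(Y)$. The map $\varphi h$ factors through
$\tau_{\geq2}T=\tau_{\geq1}T$, and $(\tau_{\geq1}T)_0(Y)\to T_0(Y)$ is injective.
Hence $V$ has image zero in $H^2(Y,\pi_2T)\simeq H^2(Y,\pi_2K)$, and $V$ comes from
$\tau_{\geq3}K$. So $c_2(V)$ comes from $(\tau_{\geq3}(\bH[4]))_0(Y)$. This group
vanishes because $H^3(Y,\cH^1)=H^4(Y,\cH^0)=0$. We have reached a contradiction.
\end{proof}

\section{Witt groups of real varieties}

\subsection{The graded Witt group}

\begin{thm}\label{graded}
Let $X$ be a variety of dimension $\leq3$ over a real closed field.
\begin{description}
\item[(i)] The maps $e_0$ and $e_1$ are surjective.
\item[(ii)] The Brauer class of $\alpha\in H^2(X)$ lies in the image of $e_2$ if
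and only if
$$\alpha^2+\omega\,\Sq^1\alpha+\omega^2\alpha\in c_2(SK_0(X)).$$
If $\dim X\leq2$, then $e_2$ is surjective.
\item[(iii)] A class $u\in H^0(X,\cH^3)$ lies in the image of $e_3$ if and only if
$\partial u\in A^2(X)$.
\item[(iv)] If $\dim X\leq d$ with $1\leq d\leq3$, the signature is an isomorphism
$I^{d+1}(X)\simeq2^{d+1}\ZZ^s$.
\end{description}
\end{thm}

\begin{proof}
(i) Use the form $\form{1}$ on each connected component, and the classes
$1-\form{x}$.

(ii) Since $c_1(L)=w_2(h(L-1))$, the Brauer class of $\alpha$ lies in the image of
$e_2$ exactly when $\alpha$ comes from $S_0(X)$. The map $\tau_{\geq0}Q\to B^2$
factors through $\tau_{[0,2]}Q$. By Proposition \ref{key} and Lemma \ref{lift},
$S_0(X)$ and $Q_0(X)$ therefore have the same image in $H^2(X)$. By the definition
of $Q$ and Lemma \ref{c2}, this image is $\Phi^{-1}(c_2(SK_0(X)))$. If
$\dim X\leq2$, we apply Lemma \ref{lift} with $d=2$ to $F\to S\to B^2$.

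(iii) In the same way, $F_0(X)$ and $T_0(X)$ have the same image in
$H^0(X,\cH^3)$, and the first image is that of $e_3$. The sheaf $\tau_{\geq0}T$ is
the fibre of the composite
$$SK\to\tau_{\geq2}(\bH[4])\to\tau_{\geq1}(\bH[4]).$$
The second arrow has fibre $\cH^3$, and the map $\cH^3\to\tau_{\geq2}(\bH[4])$
induces $\partial$. So $\tau_{\geq0}T$ is the fibre product of $SK$ and $\cH^3$
over $\tau_{\geq2}(\bH[4])$. Thus the image of $T_0(X)$ is
$\partial^{-1}(A^2(X))$.

(iv) By \eqref{sign}, a class of $I^{d+1}(X)$ with zero signature vanishes over
every residue field. It is zero by Proposition \ref{inj}. For surjectivity, we
apply Lemma \ref{lift} to $G\to B^1$ if $d=1$, to $S\to B^2$ if $d=2$, and to
$F\to\tau_{[0,2]}T$ if $d=3$. In each case $N_0(X)$ maps into $I^{d+1}(X)$.
\end{proof}

The second part of the next corollary extends Parimala's criterion \cite{Pa2} to
singular threefolds.

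\begin{cor}\label{smooth}
Let $\dim X\leq3$.
\begin{description}
\item[(i)] If $X$ is smooth, then $e_3$ is surjective, and the Brauer class of
$\alpha$ lies in the image of $e_2$ if and only if $\Phi(\alpha)$ is the class of
an algebraic cycle.
\item[(ii)] The group $W(X)$ is finitely generated if and only if $A^2(X)$ is
finite.
\end{description}
\end{cor}

\begin{proof}
Part (i) follows from Lemma \ref{c2}. The groups $H^n(X)$ are finite, so by
\eqref{BO} the map $\partial$ has finite kernel and cokernel. Part (ii) now
follows from the theorem.
\end{proof}

\subsection{The structure of the Witt group}

Let $X$ be connected of dimension $\leq3$. We fix a set $P\subseteq X(R)$
containing exactly one point of each component. For a sheaf $E$, let $E(X,P)$ be
the fibre of $E(X)\to E(P)$. For $\bH$ this gives the relative cohomology groups
$H^n(X,P)$. If $E$ is $2$-connective, then $E_0(X,P)=E_0(X)$. Hence $cl$ lifts
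canonically to $cl_P:H^{4,2}(X)\to H^4(X,P)$.

\begin{defn}
We put $M=M_0\oplus M_1\oplus M_2\oplus M_3$, where
\begin{align*}
M_0&=\ZZ/2\ \text{ if }X(R)=\emptyset,\qquad M_0=0\ \text{ otherwise},\\
M_1&=\{x\in H^1(X):\ x|_P=0\},\\
M_2&=\text{the image in }\Br_2(X)\text{ of }
\{\alpha\in H^2(X,P):\ \Phi(\alpha)\in cl_P(A^2(X))\},\\
M_3&=\{u\in H^0(X,\cH^3):\ u|_P=0,\ \partial u\in A^2(X)\}.
\end{align*}
\end{defn}

Let $I^n_t(X)=I^n(X)\cap W_t(X)$. By Theorem \ref{graded}(iv), $I^4_t(X)=0$.

\begin{prop}\label{torsion}
For $0\leq n\leq3$, the map $e_n$ induces an isomorphism
$I^n_t(X)/I^{n+1}_t(X)\simeq M_n$. Multiplication by $2$ induces the cup product
$\omega:M_n\to M_{n+1}$, where $M_4=0$. If $\dim X\leq2$, then $M_3=0$ and $M_2$ is
the kernel of $\Br_2(X)\to\Br_2(P)$. If $\dim X\leq1$, then also $M_2=0$.
\end{prop}

\begin{proof}
For $\xi\in I^n(X)$, the value of $e_n(\xi)$ at a real point is the signature
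divided by $2^n$, taken modulo $2$. The cases $n=0,1$ follow, using $\form{1}$ and
$1-\form{x}$. Let $u\in M_3$. By Theorem \ref{graded}(iii), $u=e_3(\xi)$ for some
$\xi$. The signature of $\xi$ lies in $16\ZZ^s$, and we cancel it by an element of
$I^4(X)$. Thus $M_3\subseteq e_3(I^3_t(X))$. The other inclusion is clear.

Consider $n=2$. A class $\alpha\in H^2(X,P)$ satisfies
$\Phi(\alpha)\in cl_P(A^2(X))$ if and only if it comes from $Q_0(X,P)$. A class of
$I^2_t(X)$ is represented by an element of $S_0(X)$ which vanishes in
$S_0(P)=I^2(R)^s$. This element comes from $S_0(X,P)$, so its Clifford invariant
lies in $M_2$.

Conversely, let $\alpha$ come from $Q_0(X,P)$. We obtain an element of $Q_0(X)$
which vanishes on $P$. By Lemma \ref{lift}, some $\xi\in S_0(X)$ has the same image
as this element in $(\tau_{[0,2]}Q)_0(X)$. Then $w_2(\xi)$ is the image of
$\alpha$. At each point of $P$, the class $\xi$ lies in the kernel of
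$S_0(R)\to Q_0(R)$, which is $I^4(R)$ by Proposition \ref{key}. So the signature
of $\xi$ lies in $16\ZZ^s$, and again we cancel it by an element of $I^4(X)$.

We have $e_1(2\form{1})=\omega$. For $\xi$ of rank zero, $w_2(2\xi)=w_1(\xi)^2$,
which has the same Brauer class as $\omega w_1(\xi)$ by \eqref{c1}. For
$\xi\in I^2(X)$, the equality $e_3(2\xi)=\omega e_2(\xi)$ holds on stalks.

The last assertions follow from Theorem \ref{graded}(ii) and (iv). Indeed, when
$\dim X\leq2$, a class of $\Br_2(X)$ vanishing on $P$ is the invariant of a form
with signature in $8\ZZ^s$, and this signature is cancelled by an element of
$I^3(X)$.
\end{proof}

\begin{thm}\label{main}
Let $X$ be a connected variety of dimension $\leq3$ over a real closed field, and
let $r_j=\dim_{\ZZ/2}\omega^jM$. Then
$$W(X)\simeq\ZZ^s\oplus\bigoplus_{j=1}^4(\ZZ/2^j)^{r_{j-1}-2r_j+r_{j+1}} .$$
\end{thm}

Here $r_j$ is finite for $j\geq1$, and $r_4=r_5=0$. If $r_0$ is infinite, the term
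$j=1$ means a direct sum of $r_0$ copies of $\ZZ/2$. This does occur, because
$CH^2(X)/2$ can be infinite for a smooth complex threefold \cite{To3}. So
algebraic cycles cannot be removed from the answer.

\begin{proof}
The image of $\Lambda$ contains $16\ZZ^s$, so $W(X)\simeq\ZZ^s\oplus W_t(X)$. We
write the graded $\ZZ/2[\omega]$-module $M$ as a direct sum of cyclic modules with
homogeneous generators. The number of summands of length $j$ is
$r_{j-1}-2r_j+r_{j+1}$.

Let $x\in M_n$ generate a summand of length $j$. We lift it to $\xi\in I^n_t(X)$,
choosing $\xi=\form{1}$ if $n=0$ and $\xi=1-\form{x}$ if $n=1$. We claim that
$2^j\xi=0$. We have $\omega^jx=0$, and we use Proposition \ref{torsion}.
\begin{itemize}
\item If $n+j\geq3$, then $2^j\xi\in I^4_t(X)=0$.
\item If $n+j=2$, then $n\leq1$ and $2^j\xi\in I^3(X)$. Over each residue field,
$2^j\xi$ is a $2$-fold Pfister form with trivial Clifford invariant, so it is
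hyperbolic. Proposition \ref{inj} gives $2^j\xi=0$.
\item If $n+j=1$, then $\omega=0$ in $H^1(X)$. So $-1$ is a square on $X$ and
$2\form{1}=0$.
\end{itemize}
The lifts therefore define a homomorphism from the corresponding direct sum of
groups $\ZZ/2^j$ to $W_t(X)$. We filter the source by placing $2^i\xi$ in degree
$n+i$. By Proposition \ref{torsion} the homomorphism is bijective on the graded
groups. Both filtrations are finite, so it is bijective.
\end{proof}

\subsection{Surfaces and curves}

For surfaces, Theorem \ref{main} and the end of Proposition \ref{torsion} give the
following statement.

\begin{thm}\label{surfaces}
Let $X$ be a connected variety of dimension $\leq2$ over a real closed field $R$.
Let $m$ and $n$ be the dimensions of the subgroups of $H^1(X)$ and $\Br_2(X)$
formed by the classes which vanish at all real points. Let $a$ be the rank of the
cup product by $\omega$ from the first subgroup to the second.
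\begin{description}
\item[(i)] If $X(R)\neq\emptyset$, then
$W(X)\simeq\ZZ^s\oplus(\ZZ/4)^a\oplus(\ZZ/2)^{m+n-2a}$.
\item[(ii)] If $X(R)=\emptyset$ and $\omega^2\neq0$ in $\Br_2(X)$, then
$$W(X)\simeq\ZZ/8\oplus(\ZZ/4)^{a-1}\oplus(\ZZ/2)^{m+n-2a}.$$
\item[(iii)] If $X(R)=\emptyset$, $\omega^2=0$ in $\Br_2(X)$ and $X_C$ is
connected, then
$$W(X)\simeq(\ZZ/4)^{a+1}\oplus(\ZZ/2)^{m+n-2a-1}.$$
\item[(iv)] If $X_C$ is not connected, then $W(X)\simeq(\ZZ/2)^{m+n+1}$.
\end{description}
\end{thm}

\begin{proof}
The scheme $X_C$ is disconnected if and only if $\omega=0$ in $H^1(X)$. We have
$r_3=0$. In the four cases, $(r_0,r_1,r_2)$ is respectively $(m+n,a,0)$,
$(m+n+1,a+1,1)$, $(m+n+1,a+1,0)$ and $(m+n+1,0,0)$.
\end{proof}

Let $Y$ be a smooth connected curve with smooth completion $\bar Y$. Let $g$ be the
genus of a component of $\bar Y_C$, and $c$ the number of points of
$\bar Y\setminus Y$ with residue field $C$. Monnier's calculation \cite[\S2]{Mo2}
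gives the following values for $m(Y)=\dim M_1(Y)$.
$$\begin{array}{l|c|c}
&Y\text{ complete}&Y\text{ not complete}\\ \hline
Y(R)\neq\emptyset&g&g+c\\
Y(R)=\emptyset,\ Y_C\text{ connected}&g+1&g+c\\
Y_C\text{ not connected}&2g&2g+c-1
\end{array}$$

\begin{thm}\label{curves}
Let $X$ be a connected variety of dimension one over a real closed field $R$. Let
$Y=Y_1\sqcup\dots\sqcup Y_l$ be the normalization of $X_{red}$, with the $Y_i$
connected. Let $\Sigma$ be the set of singular closed points of $X_{red}$, and
$\Sigma'$ its inverse image in $Y$. Put
$$m=|\Sigma'|-|\Sigma|-l+1+\sum_{i=1}^l m(Y_i).$$
\begin{description}
\item[(i)] If $X(R)\neq\emptyset$, then $W(X)\simeq\ZZ^s\oplus(\ZZ/2)^m$.
\item[(ii)] If $X(R)=\emptyset$ and $X_C$ is connected, then
$W(X)\simeq\ZZ/4\oplus(\ZZ/2)^{m-1}$.
\item[(iii)] If $X_C$ is not connected, then $W(X)\simeq(\ZZ/2)^{m+1}$.
\end{description}
\end{thm}

\begin{proof}
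As $M_2=0$, it suffices by Theorem \ref{surfaces} to show that $\dim M_1=m$. The
sequence of \'etale sheaves
$$0\to(\ZZ/2)_X\to(\ZZ/2)_Y\oplus(\ZZ/2)_\Sigma\to(\ZZ/2)_{\Sigma'}\to0,$$
where direct images to $X$ are understood, is exact on geometric stalks. It gives
an exact sequence
$$0\to D\to H^1(X)\to H^1(Y)\oplus H^1(\Sigma)\to H^1(\Sigma')$$
with $\dim D=|\Sigma'|-|\Sigma|-l+1$. Every real point of $X$ lies in $\Sigma$ or
comes from $Y(R)$. So $M_1$ is the inverse image of the subgroup
$\bigoplus_iM_1(Y_i)\oplus0$. This subgroup maps to zero in $H^1(\Sigma')$. Hence
$M_1$ is an extension of it by $D$.
\end{proof}

\section{Examples}

In this section $R=\RR$.

\subsection{Singular plane curves}

The normalization of each of the following affine curves is a real or complex
affine line, so $m(Y)=0$. Theorem \ref{curves} gives:
$$\begin{array}{l|c|c|c|c}
\text{equation}&s&|\Sigma|&|\Sigma'|&W(X)\\ \hline
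y^2=x^3&1&1&1&\ZZ\\
y^2=x^2(x+1)&1&1&2&\ZZ\oplus\ZZ/2\\
y^2=x^2(x-1)&2&1&1&\ZZ^2\\
y^2+(1+x^2)^2=0&0&1&2&\ZZ/4
\end{array}$$
The last curve is mentioned in \cite[\S1.2]{Mo2} in connection with the level. Its
function field contains $\CC$, so $W(X)$ does not embed in $W(\RR(X))$.

\subsection{A smooth projective threefold}

\begin{prop}
There is a smooth projective geometrically connected threefold $X$ over $\RR$, with
$X(\RR)\neq\emptyset$, for which $e_2:I^2(X)\to\Br_2(X)$ is not surjective.
\end{prop}

\begin{proof}
A real elliptic curve and its quadratic twist both have a real point of order $4$.
So the curve has subgroups $\ZZ/4$ and $\mu_4$. Take two real elliptic curves which
are not isogenous over $\CC$. Let $E_1$ be the quotient of the first by $\ZZ/4$,
and $E_2$ the quotient of the second by $\mu_4$. The quotient maps give classes
$\chi\in H^1_{et}(E_1,\ZZ/4)$ and $\theta\in H^1_{et}(E_2,\mu_4)$. They are trivial
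at the origin and have order $4$ over $\CC$. Let $x$ and $y$ be their reductions
modulo $2$.

Let $Y=E_1\times E_2$, and let $\beta\in\Br(Y)$ be the image of $\chi\cup\theta$.
The N\'eron--Severi group of $Y_\CC$ is generated by the two factors. By the
K\"unneth formula, $\beta_\CC$ therefore has order $4$. The class $2\beta$ is the
image of $xy$. Let $\pi:X\to Y$ be the smooth conic bundle defined by the form
$\form{x}\perp\form{y}\perp\form{-1}$. It has real points above the origin. Since
$2\pi^*\beta=0$, the class $\pi^*\beta$ lifts to some $\alpha\in H^2(X)$. By
Corollary \ref{smooth}, it is enough to show that $\Phi(\alpha)_\CC=\alpha_\CC^2$
is not algebraic.

We now work over $\CC$. The kernel of $\pi^*$ on Brauer groups is generated by
$2\beta$, as one sees on the generic conic. As $\beta$ has order $4$, the class
$\alpha$ does not come from $H^2(Y)$. The space $X(\CC)$ is the sphere bundle of
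$V=\ell_x\oplus\ell_y\oplus(\ell_x\otimes\ell_y)$, where $\ell_x$ and $\ell_y$ are
the real line bundles on $Y(\CC)$ with classes $x$ and $y$. The Gysin sequence gives
$\pi_*\alpha=1$, so the coboundary of $\alpha$ is the Thom class of $V$. Applying
$\Sq^2$, we find
$$\pi_*(\alpha^2)=w_2(V)=x^2+xy+y^2=xy .$$
This class is not algebraic, since $2\beta\neq0$. Hence $\alpha^2$ is not algebraic
either.
\end{proof}

Thus the isomorphism between the graded Witt group and unramified cohomology, on
which \cite{Mo2} rests, does not extend to smooth real threefolds. The example is a
geometric analogue of those of Parimala and Sridharan over $p$-adic fields
\cite{PS}. It can also be checked on the generic fibre of $\pi$, using Parimala's
theorem that the Witt group of a conic comes from the ground field \cite{Pa1}.

\subsection{Dimension four}

Let $X$ be the affine sphere $x_0^2+\dots+x_4^2=1$. By Brumfiel's theorem \cite{Br}
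(see also \cite{KSW}), the map $W(X)\to KO(X(\RR))$ has torsion kernel and cokernel.
Since $KO(S^4)\simeq\ZZ^2$, the group $W(X)$ has rank $2$, whereas $s=1$. So the
bound $\dim X\leq3$ in Theorem \ref{main} cannot be raised, even for smooth affine
varieties.

\end{document}
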